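\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\VI}{V_{\mathrm I}}
\newcommand{\inflap}{\Delta_\infty}
\newcommand{\nm}[1]{\|#1\|_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The spectrum of the game-theoretic $\infty$-Laplacian\\ on graphs and domains}
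\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the game-theoretic (normalized) $\infty$-Laplacian. This operator is not in divergence form, and in a general domain only its principal eigenvalue was known to exist. First, we work on an arbitrary unweighted graph. We find a Rayleigh quotient that is monotone along the $\infty$-heat flow, and we prove that the exponential decay rate of every nonzero solution is an eigenvalue. The min-max values of the quotient are therefore eigenvalues. They equal $2-2\cos\frac{\pi\Lambda_k}{2+\Lambda_k}$, where $\Lambda_k$ is the $k$-th variational $\infty$-eigenvalue arising from the variational $p$-Laplacian as $p\to\infty$.
In the second part, we show that both sequences converge on random geometric graphs, down to a constant multiple of the connectivity scale, and that eigenfunctions converge along subsequences. As a consequence, in every bounded Euclidean domain and for every $k$, the number $(\pi\Lambda_k/2)^2$ is a Dirichlet eigenvalue of the normalized $\infty$-Laplacian. In particular the spectrum is always unbounded, and the second eigenvalue is determined by the second packing radius. Finally, we prove that $\pi^4\Lambda_k^4/64$ is an eigenvalue of the non-normalized $\infty$-Laplacian for every $k$.
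\end{abstract}

\section{Introduction}

This paper is about the higher eigenvalues of the game-theoretic, or normalized, $\infty$-Laplacian. In a bounded domain $\Omega\subset\R^d$, the eigenvalues are the numbers $\lambda$ for which
\begin{equation}\label{eq:cont}
\inflap^N u:=-\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
has a nonzero viscosity solution. On a graph, where $N[x]$ consists of the node $x$ and its neighbors, the equation reads
\begin{equation}\label{eq:graph}
\inflap f(x):=2f(x)-\max_{N[x]}f-\min_{N[x]}f=\lambda f(x).
\end{equation}
These operators govern tug-of-war games \cite{PSSW,MOS} and Lipschitz learning \cite{BCR,ANP}. Juutinen \cite{Ju} constructed the principal eigenvalue of \eqref{eq:cont} by means of the maximum principle, and Blanc \cite{Bl} showed that it equals $(\pi/2R_1)^2$, with $R_1$ the inradius of $\Omega$. Going further is difficult. The maximum principle does not produce sign-changing solutions, and the operator has no energy to which Lusternik--Schnirelman theory can be applied directly. For this and related non-variational operators, the higher eigenvalues that we know of in the literature come from symmetry, typically from an ordinary differential equation for radial functions \cite{KKK,II,KH}. The same is true for the three-homogeneous problem
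\begin{equation}\label{eq:cubic}
\inflap u:=-\langle D^2u\,\nabla u,\nabla u\rangle=\lambda u^3\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
for which Bhattacharya and Marazzi \cite{BM} obtained the principal eigenvalue in general domains and infinitely many eigenvalues in a ball.

A different $\infty$-eigenvalue problem arises from the variational $p$-Laplacian as $p\to\infty$ \cite{JLM,JL}. It inherits a whole sequence of eigenvalues $\Lambda_k$, the min-max values of $\nm{\nabla u}/\nm{u}$ \cite{CD}. Deidda, Burger, Putti, and Tudisco \cite{DBPT} developed this theory on graphs and related $\Lambda_k$ to the packing radii $R_k$. Two of the open problems at the end of their paper are the starting point of the present one. The first asks for a spectral theory of the game-theoretic $p$-Laplacian, whose lack of a variational formulation they point out. The second asks whether the discrete $\infty$-spectrum of a random geometric graph converges to the continuous one; see also \cite{DTZ}. Convergence results are available for the linear Laplacian \cite{GS}, for minimizers of the $\infty$-Rayleigh quotient \cite{RB}, for solutions of consistent monotone schemes on grids \cite{BBT}, and for variational quantities in an iterated limit through graphons \cite{Zh}.

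We address the first problem for $p=\infty$ and solve the second. The main finding is that the game-theoretic problem has a hidden variational structure, and that its min-max spectrum is the sequence $\Lambda_k$ up to an explicit change of variable.

In more detail, on an unweighted graph we consider the quotient
\[
\Qc(f)=\max_{x\sim y}\frac{(f(x)-f(y))^2}{\nm{f}^2-f(x)f(y)} .
\]
We prove that $\Qc$ does not increase along the heat flow $\dot f=-\inflap f$, that its limit is the exponential decay rate of the solution, and that this rate is always an eigenvalue (Theorem~\ref{thm:flow}). It follows that the min-max values of $\Qc$ are eigenvalues. They are given by (Theorem~\ref{thm:minmax})
\begin{equation}\label{eq:F}
\lambda_k=F(\Lambda_k),\qquad F(\Lambda):=2-2\cos\frac{\pi\Lambda}{2+\Lambda}.
\end{equation}
In terms of the notions compared in \cite{DBPT}, we obtain
\[
F\left(\left\{\begin{array}{c}\text{variational}\\ \infty\text{-eigenvalues}\end{array}\right\}\right)
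\subseteq
\left\{\begin{array}{c}\text{eigenvalues}\\ \text{of \eqref{eq:graph}}\end{array}\right\}
=
\left\{\begin{array}{c}\text{decay}\\ \text{rates}\end{array}\right\}
\subseteq
F\left(\left\{\begin{array}{c}\text{generalized}\\ \infty\text{-eigenvalues}\end{array}\right\}\right).
\]
The exponent $p=\infty$ is special. Example~\ref{ex:necklace} shows that, for every $2<p<\infty$, the game-theoretic graph $p$-Laplacian can have no small positive eigenvalue even though the packing radii are arbitrarily large.

In Section~\ref{sec:cont} we prove that $\Lambda_k$ and $\lambda_k$ converge whenever the graph distances do, and that the eigenfunctions then converge along subsequences (Theorem~\ref{thm:conv}). This applies almost surely to random geometric graphs whose radius is at least a constant multiple of $(\log n/n)^{1/d}$ (Corollary~\ref{cor:random}). It also yields our main result in the continuous setting (Theorem~\ref{thm:main}): in \emph{every} bounded domain and for \emph{every} $k\ge1$,
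\[
\lambda_k(\Omega)=\Big(\frac{\pi}{2}\,\Lambda_k(\Omega)\Big)^2\quad\text{is an eigenvalue of \eqref{eq:cont}.}
\]
These eigenvalues grow like $k^{2/d}$ and satisfy a Courant nodal bound. The only possible eigenvalue below $\lambda_2(\Omega)=(\pi/2R_2)^2$ is the principal one. Finally, in Section~\ref{sec:cubic} we show that $\pi^4\Lambda_k(\Omega)^4/64$ is an eigenvalue of \eqref{eq:cubic} for every $k$ (Theorem~\ref{thm:cubic}). One geometric sequence thus provides eigenvalues for all three $\infty$-eigenvalue problems.

\section{Notation and Preliminaries}

We follow the sign convention of \cite{DBPT}, in which all Laplacians are nonnegative at a maximum point.

\subsection{Graph setting and $\infty$-Laplacian operators}

A graph $\Gc=(V,E)$ is finite, undirected and connected, has at least one edge, and all its edges have length one. We fix a possibly empty boundary $B\subsetneq V$ and call $\VI=V\setminus B$ the set of internal nodes. The graph distance is $d_\Gc$, and $d_B$ is the distance from $B$, equal to $\infty$ if $B=\emptyset$. Let $\Hc_0$ be the space of node functions vanishing on $B$, and put
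\[
S_\infty=\{f\in\Hc_0:\nm{f}=1\},\qquad \nm{\nabla f}=\max_{x\sim y}|f(x)-f(y)|.
\]
A \emph{pair} is a couple $(x,y)$ with $y\in N[x]$; note that $y=x$ is allowed. We write
\[
\overline f(x)=\max_{N[x]}f,\qquad \underline f(x)=\min_{N[x]}f,\qquad S^+f=\overline f-f,\qquad S^-f=f-\underline f .
\]
Then $\inflap f=S^-f-S^+f$ is the discrete $\infty$-Laplacian of \cite{MOS,DBPT}. An \emph{eigenpair} $(f,\lambda)$ consists of a nonzero $f\in\Hc_0$ and a real $\lambda$ satisfying \eqref{eq:graph} on $\VI$. The nodal domains of $f$ are the connected components of $\{f>0\}$ and of $\{f<0\}$, and $\Nc(f)$ is their number.

A domain $\Omega\subset\R^d$ is a nonempty bounded connected open set, with no regularity assumed. We put $d_\Omega(x)=\dist(x,\R^d\setminus\Omega)$. Solutions are continuous functions on $\R^d$ vanishing outside $\Omega$, understood in the usual viscosity sense \cite{Ju,Bl,BM}.

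\begin{definition}[Viscosity solutions]
The function $u$ is a subsolution of \eqref{eq:cont} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x_0\in\Omega$, the derivatives $\xi=\nabla\phi(x_0)$ and $X=D^2\phi(x_0)$ satisfy
\[
-\sigma(\xi,X)\le\lambda u(x_0),\qquad
\sigma(\xi,X):=\begin{cases}\langle X\xi,\xi\rangle/|\xi|^2&\text{if }\xi\ne0,\\ \text{the largest eigenvalue of }X&\text{if }\xi=0.\end{cases}
\]
For \eqref{eq:cubic} the condition is $-\langle X\xi,\xi\rangle\le\lambda u(x_0)^3$. In both cases, $u$ is a solution if $u$ and $-u$ are subsolutions.
\end{definition}

\subsection{Variational $\infty$-eigenvalues}

The Krasnoselskii genus $\gamma(A)$ of a compact symmetric set $A\not\ni0$ in a normed space is the least $j$ such that there is an odd continuous map $A\to\R^j\setminus\{0\}$. We use three standard facts \cite{Ra}. The genus does not decrease under odd continuous maps that avoid $0$. Every such $A$ has a symmetric neighborhood of the same genus. The unit sphere of a $k$-dimensional space has genus $k$.

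For $1\le k\le|\VI|$, let $\Fc_k$ be the family of compact symmetric subsets of $S_\infty$ of genus at least $k$. The \emph{$k$-th min-max value} of a continuous even function $q:S_\infty\to[0,\infty]$ is $\inf_{A\in\Fc_k}\max_Aq$. By the second fact, it is the least $c$ such that $\{q\le c\}\in\Fc_k$.

\begin{definition}[Variational $\infty$-eigenvalues]
Let $Z_\Gc(\Lambda)=\{f\in S_\infty:\nm{\nabla f}\le\Lambda\}$. Let $Z_\Omega(\Lambda)$ be the set of $\Lambda$-Lipschitz functions $u$ on $\R^d$ that vanish outside $\Omega$ and have $\nm{u}=1$, with the uniform topology. Then
\[
\Lambda_k(\Gc)=\inf\{\Lambda:\gamma(Z_\Gc(\Lambda))\ge k\},\qquad
\Lambda_k(\Omega)=\inf\{\Lambda:\gamma(Z_\Omega(\Lambda))\ge k\}.
\]
\end{definition}

For the identification of these numbers with limits of $p$-Laplacian eigenvalues, which we do not use, see \cite{DBPT,CD}. The packing radius $R_k$ is the largest $r$ for which there are $k$ internal points at mutual distance at least $2r$ and at distance at least $r$ from the boundary. In both settings \cite{JLM,JL,DBPT},
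\begin{equation}\label{eq:packing}
\Lambda_k\le 1/R_k,\qquad\text{with equality for }k=1,2 .
\end{equation}
The inequality follows by testing with the span of $k$ cones. Equality for $k=2$ holds because the odd map $u\mapsto\max u+\min u$ has a zero on every set of genus at least two.

Suppose that $k-1$ balls of radius $r$ cover $\Omega$. Every set of genus at least $k$ contains a function vanishing at their centers, so $\Lambda_k(\Omega)\ge1/r$. Together with \eqref{eq:packing}, this gives
\begin{equation}\label{eq:growth}
c(\Omega)\,k^{1/d}\le\Lambda_k(\Omega)\le C(\Omega)\,k^{1/d},\qquad c(\Omega)>0 .
\end{equation}

\section{The game-theoretic $\infty$-eigenvalue problem on a graph}

We begin with a formal observation in the continuous setting, which serves only as motivation. For a smooth solution of \eqref{eq:cont}, the quantity $|\nabla u|^2+\lambda u^2$ is constant along gradient lines; that is, \eqref{eq:cont} is the Aronsson equation of this Hamiltonian \cite{BJW}. Following a gradient line up to an extremum suggests the bound $|\nabla u|^2\le\lambda(\nm{u}^2-u^2)$, an estimate of Modica type \cite{Mo,AX}. This bound says that $\arcsin(u/\nm{u})$ is $\sqrt\lambda$-Lipschitz, which is the link with $\Lambda_k$. In this section we show that the Hamiltonian has an exact discrete counterpart.

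\subsection{A monotone Rayleigh quotient}

\begin{definition}
For $f\in\Hc_0\setminus\{0\}$ we set, with the convention $0/0=0$,
\[
\Qc(f)=\max_{x\sim y}\frac{(f(x)-f(y))^2}{\nm{f}^2-f(x)f(y)} .
\]
\end{definition}

For $a,b\in[-1,1]$ we have $|a-b|\le1-ab\le2$. Hence $\Qc$ is continuous, takes values in $[0,2]$, and satisfies
\begin{equation}\label{eq:lip}
\nm{\nabla f}^2\le2\,\Qc(f)\,\nm{f}^2 .
\end{equation}
Given $\lambda\in(0,2]$, we put $\mu=1-\lambda/2\in[0,1)$ and introduce the symmetric positive definite form
\begin{equation}\label{eq:H}
H(a,b)=H_\lambda(a,b)=(a-b)^2+\lambda ab=(b-\mu a)^2+(1-\mu^2)a^2 .
\end{equation}
Let $K_\lambda(f)$ be the maximum of $H(f(x),f(y))$ over all pairs. The pairs with $y=x$ give $K_\lambda(f)\ge\lambda\nm{f}^2$, and
\begin{equation}\label{eq:QK}
\Qc(f)\le\lambda\quad\Longleftrightarrow\quad K_\lambda(f)=\lambda\nm{f}^2 .
\end{equation}
We also need the following property, which holds for every even convex $C^1$ function $H$ on $\R^2$:
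\begin{equation}\label{eq:steep}
|a|,|b|\le M\ \text{ and }\ H(a,b)>H(M,M)\quad\Longrightarrow\quad\partial_aH(a,b)\,\partial_bH(a,b)<0 .
\end{equation}
Indeed, otherwise we may change the sign of $(a,b)$ so that both derivatives are nonnegative, and then convexity gives $H(M,M)\ge H(a,b)$. For \eqref{eq:H} the derivatives are $2(a-\mu b)$ and $2(b-\mu a)$.

Let $f_t\in\Hc_0$ be the solution of the $\infty$-heat equation $\dot f_t=-\inflap f_t$ on $\VI$, with $f_0=f$. The right-hand side is globally Lipschitz and commutes with multiplication by real scalars. So the flow is defined for all $t\in\R$, commutes with scalars, and $f_t\ne0$ if $f\ne0$. The rescaled function $g=e^{\lambda t}f_t$ solves
\begin{equation}\label{eq:rescaled}
\dot g=\lambda g-\inflap g=(\overline g-\mu g)+(\underline g-\mu g)\quad\text{on }\VI .
\end{equation}
Put $w(x)=\max_{y\in N[x]}|g(y)-\mu g(x)|$. Since $\underline g(x)\le g(y)\le\overline g(x)$, equation \eqref{eq:rescaled} gives
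\begin{equation}\label{eq:velocity}
g(y)-\mu g(x)-w(x)\ \le\ \dot g(x)\ \le\ g(y)-\mu g(x)+w(x)\qquad(x\in\VI,\ y\in N[x]).
\end{equation}

Below, $D^+$ denotes the right derivative. For a maximum of finitely many $C^1$ functions, it is the largest derivative among the functions attaining the maximum.

\begin{lemma}\label{lem:mono}
Let $f\ne0$ and $\lambda\in(0,2]$. Put $K(t)=K_\lambda(e^{\lambda t}f_t)$ and $M(t)=e^{\lambda t}\nm{f_t}$.
\begin{enumerate}
\item If $\Qc(f_t)>\lambda$, then $D^+K(t)\le0$.
\item If $\Qc(f)\le\lambda$, then $\Qc(f_t)\le\lambda$ for all $t\ge0$, and $M$ is nondecreasing on $[0,\infty)$.
\end{enumerate}
In particular, $t\mapsto\Qc(f_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
1. Let the pair $(x,y)$ attain $K(t)$, and put $a=g(x)$, $b=g(y)$. If $x$ is internal, then $|b-\mu a|=w(x)$ by \eqref{eq:H}, and \eqref{eq:velocity} gives $(b-\mu a)\dot a\ge0$. This also holds if $x\in B$, where $\dot a=0$. By symmetry, $(a-\mu b)\dot b\ge0$. By \eqref{eq:QK} and \eqref{eq:steep}, the numbers $a-\mu b$ and $b-\mu a$ have strictly opposite signs. Therefore
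\[
\frac{d}{dt}H(a,b)=2(a-\mu b)\dot a+2(b-\mu a)\dot b\le0 .
\]

2. Let $G=K-\lambda M^2\ge0$. At a given time choose $x$ with $|g(x)|=M$, say $g(x)=M$. By \eqref{eq:H},
\[
w(x)^2\le K-(1-\mu^2)M^2=(1-\mu)^2M^2+G,\qquad\text{so}\qquad w(x)\le(1-\mu)M+\frac{G}{\lambda M}.
\]
Taking $y=x$ in \eqref{eq:velocity}, we obtain $D^+M\ge-G/(\lambda M)$. Together with the first part, this shows that $D^+G\le2G$ whenever $G>0$. Since $G(0)=0$, Gronwall's inequality gives $G\equiv0$ on $[0,\infty)$, and then $D^+M\ge0$.
\end{proof}

\subsection{Existence of the eigenpairs}

For homogeneous gradient flows, asymptotic profiles are eigenfunctions because the Rayleigh quotient decreases strictly at every other point \cite{BB}. This argument is not available here. The quotient $\Qc$ sees only the extremal edges, and it can stay constant while the rest of the function moves. The next lemma takes the place of strict monotonicity. The idea is to maximize $H$ only over the part of the graph that moves.

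\begin{lemma}\label{lem:rigid}
Let $\lambda\in(0,2]$. Every nonempty compact subset of $\Hc_0$ that is invariant under the flow \eqref{eq:rescaled} contains a stationary point.
\end{lemma}

\begin{proof}
Choose a minimal nonempty compact invariant subset $\Mc$. A nonempty closed subset of $\Mc$ that is invariant in only one time direction contains a limit set of a trajectory, and so it equals $\Mc$.

Let $U\subset\VI$ be the set of nodes $x$ such that $g\mapsto g(x)$ is not constant on $\Mc$. If $U=\emptyset$, then $\Mc$ is a stationary point. Assume by contradiction that $U\ne\emptyset$, and define $\kappa,M>0$ by
\[
\kappa=\lambda M^2=\max\{H(g(x),g(y)):\ g\in\Mc,\ x\in U,\ y\in N[x]\}.
\]
Then $|g(x)|\le M$ for $g\in\Mc$ and $x\in U$. The function $W(a)=\sqrt{\kappa-(1-\mu^2)a^2}$ is smooth on $[-M,M]$, since $W\ge(1-\mu)M$ there. By \eqref{eq:H}, $w(x)\le W(g(x))$ for $x\in U$. Thus, along any trajectory in $\Mc$, the values $a=g(x)$ and $b=g(y)$, with $x\in U$ and $y\in N[x]$, satisfy
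\begin{equation}\label{eq:W}
b-\mu a-W(a)\le\dot a\le b-\mu a+W(a).
\end{equation}
Fix a triple $(g^*,x,y)$ attaining $\kappa$, with $y=x$ if this is possible, and put $a^*=g^*(x)$, $b^*=g^*(y)$. Replacing $\Mc$ by $-\Mc$ if necessary, we have $b^*-\mu a^*=W(a^*)$.

\emph{Case 1: $y=x$ or $y\notin U$.} Then $b=a$ or $b=b^*$ throughout $\Mc$. So the left side of \eqref{eq:W} is a Lipschitz function of $a$ that vanishes at $a^*$, and $\dot a\ge-C|a-a^*|$. It follows that $\{g\in\Mc:g(x)\ge a^*\}$ is forward invariant and that $\{g\in\Mc:g(x)\le a^*\}$ is backward invariant. Both sets contain $g^*$, hence both equal $\Mc$. This contradicts $x\in U$.

\emph{Case 2: $y\in U$ and $y\ne x$.} By the choice of the triple, $|a^*|,|b^*|<M$. Then \eqref{eq:steep}, applied with $\max\{|a^*|,|b^*|\}$ in place of $M$, shows that
\[
b-\mu a>0>a-\mu b\qquad\text{for }(a,b)\text{ near }(a^*,b^*).
\]
Consider the deficit
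\[
e=\kappa-H(a,b)=W(a)^2-(b-\mu a)^2=W(b)^2-(a-\mu b)^2\ge0 .
\]
Near $(a^*,b^*)$, the lower bound in \eqref{eq:W} at $x$ and the upper bound at $y$ give $\dot a\ge-Ce$ and $\dot b\le Ce$. Hence
\begin{equation}\label{eq:deficit}
\dot e=2|a-\mu b|\,\dot a-2|b-\mu a|\,\dot b\ge-C'e .
\end{equation}
Suppose that $(a,b)=(a^*,b^*)$ at time $t_0$. Then $e(t_0)=0$, and \eqref{eq:deficit} forces $e=0$ on a short interval ending at $t_0$. On this interval $\dot a\ge0\ge\dot b$ and $\dot e=0$, so $\dot a=\dot b=0$ by the equality in \eqref{eq:deficit}. By continuation, the closed set $\{g\in\Mc:g(x)=a^*,\ g(y)=b^*\}$ is backward invariant. It therefore equals $\Mc$, which again contradicts $x\in U$.
\end{proof}

We can now describe the decay of every solution of the heat equation.

\begin{theorem}\label{thm:flow}
For every nonzero $f\in\Hc_0$, the limits
\[
\rho(f):=\lim_{t\to\infty}\Big(-\frac1t\log\nm{f_t}\Big)=\lim_{t\to\infty}\Qc(f_t)
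\]
exist and coincide. The number $\rho(f)$ is an eigenvalue of \eqref{eq:graph}, and some accumulation point of $f_t/\nm{f_t}$ as $t\to\infty$ is a corresponding eigenfunction. Conversely, every eigenpair $(f,\lambda)$ satisfies $\lambda=\rho(f)=\Qc(f)$.
\end{theorem}

\begin{proof}
The limit $\lambda^*=\lim\Qc(f_t)$ exists by Lemma~\ref{lem:mono}. If $\lambda^*<\lambda\le2$, or if $\lambda=2$, the second part of that lemma gives $\nm{f_t}\ge ce^{-\lambda t}$ for large $t$. If $0<\lambda<\lambda^*$, the first part gives $\nm{f_t}\le Ce^{-\lambda t}$. The latter bound also holds for $\lambda=0$, because $\inflap f\ge0$ at a maximum and $\inflap f\le0$ at a minimum. Hence the first limit exists and equals $\lambda^*$.

Let $\omega\subset S_\infty$ be the set of accumulation points of $f_t/\nm{f_t}$. It is nonempty, compact, and invariant under $h\mapsto h_t/\nm{h_t}$ for all $t\in\R$. Moreover $\Qc=\lambda^*$ on $\omega$. If $\lambda^*=0$, the elements of $\omega$ are constant, so they are eigenfunctions with eigenvalue $0$.

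Suppose that $\lambda^*>0$ and let $h\in\omega$. By the second part of Lemma~\ref{lem:mono}, $e^{\lambda^*t}\nm{h_t}$ is nondecreasing. By the first part, $K_\lambda(e^{\lambda t}h_t)$ is nonincreasing for every $\lambda\in(0,\lambda^*)$. Letting $\lambda\uparrow\lambda^*$ and using \eqref{eq:QK}, we see that $e^{\lambda^*t}\nm{h_t}$ is also nonincreasing. So it is identically $1$, and $\omega$ is invariant under \eqref{eq:rescaled} with $\lambda=\lambda^*$. Lemma~\ref{lem:rigid} provides an eigenfunction in $\omega$.

Finally, for an eigenpair we have $f_t=e^{-\lambda t}f$, which gives the last assertion.
\end{proof}

To compute the min-max values of $\Qc$ we use a discrete version of the substitution $u\mapsto\arcsin u$. The function $F$ in \eqref{eq:F} is an increasing homeomorphism of $[0,2]$.

\begin{lemma}\label{lem:arcsin}
Let $\Lambda\in(0,2]$, $\lambda=F(\Lambda)$, and $\theta=\pi\Lambda/(2+\Lambda)$. The map
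\[
\Psi(a)=\theta^{-1}\arcsin\big(a\cos(\theta/2)\big)
\]
is an odd increasing homeomorphism of $[-1,1]$ onto $[-1/\Lambda,1/\Lambda]$. For distinct $a,b\in[-1,1]$, the numbers $H_\lambda(a,b)-\lambda$ and $|\Psi(a)-\Psi(b)|-1$ have the same sign, and one vanishes exactly when the other does. Consequently $f\mapsto\Lambda\,\Psi\circ f$ is an odd homeomorphism of $\{f\in S_\infty:\Qc(f)\le\lambda\}$ onto $Z_\Gc(\Lambda)$.
\end{lemma}

\begin{proof}
We have $\Psi(1)=(\pi-\theta)/(2\theta)=1/\Lambda$ and $\mu=\cos\theta$. With $\varphi=\theta\Psi(a)$ and $\psi=\theta\Psi(b)$,
\begin{align*}
\cos^2(\theta/2)\,\big(H_\lambda(a,b)-\lambda\big)
&=\sin^2\varphi+\sin^2\psi-2\cos\theta\sin\varphi\sin\psi-\sin^2\theta\\
&=\big(\cos\theta-\cos(\varphi-\psi)\big)\big(\cos\theta+\cos(\varphi+\psi)\big).
\end{align*}
If $a\ne b$, then $|\varphi+\psi|<\pi-\theta$, so the last factor is positive. The first factor has the sign of $|\varphi-\psi|-\theta$. The final assertion follows from \eqref{eq:QK}.
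\end{proof}

The main theorem of this section is a Courant--Fischer principle for \eqref{eq:graph}.

\begin{theorem}\label{thm:minmax}
For $k=1,\dots,|\VI|$,
\[
\lambda_k(\Gc):=\min_{A\in\Fc_k}\max_{f\in A}\Qc(f)=\min_{A\in\Fc_k}\sup_{f\in A}\rho(f)=2-2\cos\frac{\pi\Lambda_k(\Gc)}{2+\Lambda_k(\Gc)},
\]
and $\lambda_k(\Gc)$ is an eigenvalue of \eqref{eq:graph}.
\end{theorem}

\begin{proof}
The identity $\lambda_k=F(\Lambda_k)$ follows from Lemma~\ref{lem:arcsin}. Let $A\in\Fc_k$. The image of $A$ under the odd continuous map $f\mapsto f_t/\nm{f_t}$ belongs to $\Fc_k$. Hence the compact sets $\{f\in A:\Qc(f_t)\ge\lambda_k\}$ are nonempty. They decrease with $t$ by Lemma~\ref{lem:mono}, so they have a common element $f$. This element satisfies $\rho(f)\ge\lambda_k$.

Now take $A=\{f\in S_\infty:\Qc(f)\le\lambda_k\}$, which belongs to $\Fc_k$. On this set $\rho\le\lambda_k$, so the element just found has $\rho(f)=\lambda_k$. Theorem~\ref{thm:flow} concludes the proof.
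\end{proof}

\subsection{Topological properties of the eigenpairs}

We next relate arbitrary eigenpairs to distances in the graph. The generalized $\infty$-eigenpairs of \cite{DBPT} are the critical points and values of $\nm{\nabla g}/\nm{g}$ in the sense of subdifferentials. We only use the following sufficient condition from \cite[Section 4.1]{DBPT}. Suppose that $\nm{\nabla g}=1$, and that $g$ drops by $1$ at each step of a path that starts in $\{g=\nm{g}\}$ and ends in $B\cup\{g=-\nm{g}\}$. Then $(g,1/\nm{g})$ is a generalized $\infty$-eigenpair.

\begin{proposition}\label{prop:top}
Let $(f,\lambda)$ be an eigenpair with $f\in S_\infty$ and $\lambda=F(\Lambda)>0$.
\begin{enumerate}
\item $(\Psi\circ f,\Lambda)$ is a generalized $\infty$-eigenpair, and $\lambda=2-2\cos(\pi/L)$ for an integer $L\ge2$.
\item $\lambda\ge F(1/R_{\Nc(f)})\ge\lambda_{\Nc(f)}(\Gc)$.
\end{enumerate}
\end{proposition}

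\begin{proof}
For $x\in\VI$ let $h(x)=\max_{y\in N[x]}H(f(x),f(y))$. The eigenvalue equation says that $\overline f-\mu f=-(\underline f-\mu f)$. By \eqref{eq:H},
\begin{equation}\label{eq:balance}
h(x)=H\big(f(x),\overline f(x)\big)=H\big(f(x),\underline f(x)\big).
\end{equation}
We claim that, for a nodal domain $D$ with $M_D=\max_D|f|$,
\begin{equation}\label{eq:uphill}
h\le H(M_D,M_D)\quad\text{on }D .
\end{equation}
We may assume $f>0$ on $D$. Among the maximizers of $h$ on $D$, choose a node $x$ with the largest value of $f$. If $\overline f(x)>f(x)$, a neighbor $y$ with $f(y)=\overline f(x)$ lies in $D$ and has $h(y)\ge h(x)$, against the choice of $x$. So $h(x)=H(f(x),f(x))$, and \eqref{eq:uphill} follows. In particular $h\le\lambda$ wherever $f\ne0$, and hence on all of $\VI$ by the symmetry of $H$.

1. After a change of sign, there is a node $x_0$ with $f(x_0)=1$, and then $h(x_0)=\lambda$. Suppose that $x_i\in\VI$, $h(x_i)=\lambda$, and $f(x_i)>-1$. Then $\underline f(x_i)<f(x_i)$; otherwise \eqref{eq:balance} would give $f(x_i)=1$ and $\inflap f(x_i)=0$. Choose a neighbor $x_{i+1}$ with $f(x_{i+1})=\underline f(x_i)$. By \eqref{eq:balance} and Lemma~\ref{lem:arcsin}, $\Psi\circ f$ drops by exactly $1$ along this edge, and $h(x_{i+1})=\lambda$ if $x_{i+1}$ is internal. The path reaches $B$ after $1/\Lambda$ steps, or $\{f=-1\}$ after $2/\Lambda$ steps. Both assertions follow, with $L=1+2/\Lambda$.

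2. Let $\tilde f=f/M_D$ on each nodal domain $D$, and $\tilde f=0$ elsewhere. By \eqref{eq:uphill}, $H(\tilde f(x),\tilde f(y))\le\lambda$ on every edge that meets at most one nodal domain. If an edge joins two nodal domains $D$ and $D'$, its values have opposite signs. For such values $H(a,b)$ increases with $|a|$ and $|b|$, so
\[
H(\tilde f(x),\tilde f(y))\le\frac{H(f(x),f(y))}{\min\{M_D,M_{D'}\}^2}\le\lambda .
\]
Thus $g=\Psi\circ\tilde f$ is $1$-Lipschitz, and $|g(x)|+|g(y)|\le1$ on every edge not contained in a nodal domain. So $g$ remains $1$-Lipschitz if we change its sign on any of the nodal domains. In each $D$ choose a node where $|g|=1/\Lambda$. These nodes are at mutual distance at least $2/\Lambda$, and at distance at least $1/\Lambda$ from $B$. Hence $R_{\Nc(f)}\ge1/\Lambda$. The second inequality follows from \eqref{eq:packing}.
\end{proof}

We close the section with two examples. The first computes a spectral gap. The second shows that the relation with packing radii fails for every exponent strictly between $2$ and $\infty$.

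\begin{example}
Let $B=\emptyset$. An eigenfunction with $\lambda>0$ changes sign. Indeed, if $f\ge0$, the equation at a minimum point shows that $f$ vanishes there and at all its neighbors, hence everywhere. By Proposition~\ref{prop:top}, Theorem~\ref{thm:minmax} and \eqref{eq:packing}, the smallest positive eigenvalue of any graph of diameter $\ell$ is exactly $2-2\cos\frac{\pi}{\ell+1}$.
\end{example}

\begin{example}\label{ex:necklace}
Up to normalization, the game-theoretic graph $p$-Laplacian \cite{MOS} with $2\le p\le\infty$ is
\[
\Delta^\beta f(x)=\frac{1-\beta}{2}\,\inflap f(x)+\beta\Big(f(x)-\frac1{\deg x}\sum_{y\sim x}f(y)\Big),\qquad0\le\beta\le1,
\]
where $\beta=1$ corresponds to $p=2$ and $\beta=0$ to $p=\infty$. Arrange $3m$ layers of sizes $1,2,3,1,2,3,\dots$ in a cycle, join consecutive layers by all possible edges, and take $B=\emptyset$. Then $R_k\ge\frac12\lfloor3m/k\rfloor$. So for $\beta=0$ the positive eigenvalues $\lambda_k$, $k\ge2$, are $O(k^2/m^2)$. The same holds for $\beta=1$ by the linear min-max principle. In contrast, we claim that \emph{for $0<\beta<1$ there is $c>0$, independent of $m$, such that $\Delta^\beta$ has no eigenvalue in $(0,c)$.}

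On the corresponding infinite chain, consider a function equal to $v_i$ on layer $i$, with $v_i$ increasing. Then
\[
(\Delta^\beta v)_i=v_i-p_iv_{i+1}-q_iv_{i-1},\qquad p_i=1-q_i=\tfrac12(1+\beta e_i),\qquad(e_0,e_1,e_2)=\big(-\tfrac15,\tfrac12,-\tfrac13\big),
\]
with $e_i$ extended periodically. A computation gives $q_0q_1q_2-p_0p_1p_2=\beta(1-\beta^2)/120>0$. Define $\delta_0=1$ and $p_i\delta_i=q_i\delta_{i-1}$ for $i\in\mathbb Z$. Then $h_i=\sum_{j<i}\delta_j$ is finite, positive and increasing, $\Delta^\beta h=0$, and $h_{i+3}/h_i$ is constant. By strict concavity and periodicity, $v=\sqrt h$ satisfies $\Delta^\beta v\ge cv$ for some $c=c(\beta)>0$.

Let $\Delta^\beta f=\lambda f$ with $\lambda>0$ and $f\neq0$. As in the previous example, $f$ changes sign. We may assume $f\le0$ at the single node of layer $0$. Cut the cycle at this node, and let $x$ maximize $f/v$ on the resulting chain. Then $s=f(x)/v(x)>0$, so $x$ is not an endpoint, and $\lambda f(x)=\Delta^\beta f(x)\ge s\,\Delta^\beta v(x)\ge cf(x)$. This proves the claim.
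\end{example}

\section{The continuous eigenvalue problem and its graph approximations}\label{sec:cont}

In this section we pass from graphs to domains. We treat \eqref{eq:cont} together with the $\infty$-limit eigenvalue equation of \cite{JL,DBPT}:
\begin{equation}\label{eq:limit}
0=\begin{cases}
\min\{|\nabla u|-\Lambda u,\ \inflap u\}&\text{where }u>0,\\
\inflap u&\text{where }u=0,\\
\max\{-|\nabla u|-\Lambda u,\ \inflap u\}&\text{where }u<0.
\end{cases}
\end{equation}
In a domain, \eqref{eq:limit} is understood in the viscosity sense. On a graph it is imposed on $\VI$, with $\max\{S^+f,S^-f\}$ in place of $|\nabla u|$. Every discrete solution with $\Lambda\ge0$ satisfies $\nm{\nabla f}\le\Lambda\nm{f}$. This is proved in \cite[Section 3.1]{DBPT}, and we apply it to each connected component of $\VI$.

\subsection{Convergence of eigenvalues and eigenfunctions}

As in the analysis of Lipschitz learning in \cite{BCR}, we only assume that distances converge.

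\begin{definition}
A graph with $V\subset\R^d$ and $B\ne\emptyset$ is an \emph{$(\eps,\eta)$-approximation} of $\Omega$ if every point of $\Omega$ is within distance $\eta$ of a node and
\[
\big|\eps d_\Gc(x,y)-|x-y|\big|\le\eta,\qquad|\eps d_B(x)-d_\Omega(x)|\le\eta\qquad\text{for all }x,y\in V .
\]
A sequence $\Gc_n$, with node sets $V_n$, \emph{approximates} $\Omega$ if $\Gc_n$ is an $(\eps_n,\eta_n)$-approximation for large $n$, with $\eps_n,\eta_n\to0$. Node functions $f_n$ \emph{converge} to $u$ if $\max_{V_n}|f_n-u|\to0$.
\end{definition}

The variational $\infty$-eigenvalues are stable, uniformly in the index.

\begin{proposition}\label{prop:stable}
If $\Gc$ is an $(\eps,\eta)$-approximation of $\Omega$, then
\[
\Big|\frac{\eps}{\Lambda_k(\Gc)}-\frac1{\Lambda_k(\Omega)}\Big|\le2\eta\qquad\text{for }k=1,\dots,|\VI| .
\]
\end{proposition}

\begin{proof}
Let $L_\Omega$ be the set of $1$-Lipschitz functions on $\R^d$ vanishing outside $\Omega$, and let $L_\Gc=\{f\in\Hc_0:\nm{\nabla f}\le\eps\}$. By scaling, $1/\Lambda_k(\Omega)$ is the supremum of $\min_{u\in A}\nm{u}$ over the compact symmetric sets $A\subset L_\Omega\setminus\{0\}$ of genus at least $k$. The same formula with $L_\Gc$ gives $\eps/\Lambda_k(\Gc)$. So it suffices to construct odd continuous maps, in both directions between $L_\Omega$ and $L_\Gc$, that reduce norms by at most $2\eta$.

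Given $f\in L_\Gc$, consider the $1$-Lipschitz function
\[
x\mapsto\frac12\min_{y\in V}\big(f(y)+|x-y|\big)+\frac12\max_{y\in V}\big(f(y)-|x-y|\big),
\]
and let $Tf(x)$ be its truncation to $[-d_\Omega(x),d_\Omega(x)]$. The map $T:L_\Gc\to L_\Omega$ is odd and continuous. At a node $x$, the minimum and the maximum lie in $[f(x)-\eta,f(x)+\eta]$. This interval meets $[-d_\Omega(x),d_\Omega(x)]$, because $|f(x)|\le\eps d_B(x)$. Hence
\begin{equation}\label{eq:T}
|Tf-f|\le\eta\quad\text{on }V .
\end{equation}
Given $u\in L_\Omega$, apply the same formula to $u|_V$, with $\eps d_\Gc$ and $\eps d_B$ in place of $|x-y|$ and $d_\Omega$. The result lies in $L_\Gc$ and is within $\eta$ of $u$ on $V$. Since $\max_V|u|\ge\nm{u}-\eta$, its norm is at least $\nm{u}-2\eta$.
\end{proof}

The discrete operators need not be consistent on smooth test functions. We therefore replace a test function by a quadratic function of the graph distance, following the comparison with quadratic cones of \cite{PSSW}.

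\begin{lemma}\label{lem:touch}
Let $\Gc_n$ approximate $\Omega$, and let $f_n$ converge to a continuous function $u$. Suppose that $u-\phi$ has a local maximum at $x_0\in\Omega$, where $\phi\in C^2$, and put $\xi=\nabla\phi(x_0)$, $X=D^2\phi(x_0)$. Let $c>\sigma(\xi,X)$, and assume also $c>0$ if $\xi=0$. Then there are internal nodes $x_n\to x_0$ and numbers $a_n\to|\xi|$ such that, for large $n$,
\begin{equation}\label{eq:touch}
S^+f_n(x_n)\le\eps_na_n+\frac c2\eps_n^2,\qquad S^-f_n(x_n)\ge\eps_na_n-\frac c2\eps_n^2 .
\end{equation}
In particular, $\inflap f_n(x_n)\ge-c\,\eps_n^2$.
\end{lemma}

\begin{proof}
If $\xi\ne0$, put $e=\xi/|\xi|$ and $z=x_0-s_0e$, with $s_0>0$ small. If $\xi=0$, put $z=x_0$ and $s_0=0$. Let $P(s)=|\xi|(s-s_0)+\frac c2(s-s_0)^2$. The function $P(|x-z|)$ has gradient $\xi$ at $x_0$. Its Hessian there is
\[
c\,e\otimes e+\frac{|\xi|}{s_0}(I-e\otimes e)\quad\text{if }\xi\ne0,\qquad cI\quad\text{if }\xi=0 .
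\]
In both cases the Hessian is strictly larger than $X$, in the first case provided $s_0$ is small enough. We may also assume $z\in\Omega$. So $u-P(|\cdot-z|)$ has a strict maximum at $x_0$ on a small closed ball $O\subset\Omega$ centered at $x_0$. Moreover, $P$ is increasing on a neighborhood of $s_0$ in $[0,\infty)$.

Choose nodes $z_n\to z$, put $r_n=\eps_nd_{\Gc_n}(\cdot,z_n)$, and let $x_n$ maximize $f_n-P(r_n)$ on $V_n\cap O$. Uniform convergence gives $x_n\to x_0$ and $s_n:=r_n(x_n)\to s_0$. For large $n$, the node $x_n$ is internal and $N[x_n]\subset O$. Thus, for $y\in N[x_n]$,
\[
f_n(y)-f_n(x_n)\le P(r_n(y))-P(s_n)\le P(s_n+\eps_n)-P(s_n).
\]
This is the first inequality in \eqref{eq:touch}, with $a_n=P'(s_n)$. If $x_n\ne z_n$, some neighbor $y$ has $r_n(y)=s_n-\eps_n$, and it gives the second inequality. For large $n$, the case $x_n=z_n$ can only occur when $\xi=0$. Then $a_n=0$ and $c>0$, so the second inequality is trivial.
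\end{proof}

\begin{theorem}\label{thm:conv}
Let $\Gc_n$ approximate $\Omega$.
\begin{enumerate}
\item For every fixed $k$,
\[
\frac{\Lambda_k(\Gc_n)}{\eps_n}=\Lambda_k(\Omega)+O(\eta_n),\qquad
\frac{\lambda_k(\Gc_n)}{\eps_n^2}=\Big(\frac\pi2\Lambda_k(\Omega)\Big)^2+O(\eps_n+\eta_n).
\]
\item Let $(f_n,\lambda^{(n)})$ be eigenpairs of \eqref{eq:graph} on $\Gc_n$, with $\nm{f_n}=1$ and $\lambda^{(n)}/\eps_n^2\to\lambda\in[0,\infty)$. Then a subsequence of $f_n$ converges to a Lipschitz solution $u$ of \eqref{eq:cont} with $\nm{u}=1$.
\item The same holds for solutions $(f_n,\Lambda^{(n)})$ of \eqref{eq:limit} with $\Lambda^{(n)}/\eps_n\to\Lambda\in(0,\infty)$. In this case the limit solves \eqref{eq:limit} in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The number of internal nodes tends to infinity. The claim follows from Proposition~\ref{prop:stable}, Theorem~\ref{thm:minmax}, and the expansion $F(\Lambda)=(\pi\Lambda/2)^2(1+O(\Lambda))$.

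2. Theorem~\ref{thm:flow} and \eqref{eq:lip} give $\nm{\nabla f_n}\le C\eps_n$. The functions $C\,T(f_n/C)$ are $C$-Lipschitz and vanish outside $\Omega$. By \eqref{eq:T} and the Arzel\`a--Ascoli theorem, a subsequence of $f_n$ converges to a Lipschitz function $u$ that vanishes outside $\Omega$ and has $\nm{u}=1$. Since $-f_n$ is also an eigenfunction, it suffices to show that $u$ is a subsolution.

Let $\phi,x_0,\xi,X$ be as in Lemma~\ref{lem:touch}. For every admissible $c$ we have $\lambda^{(n)}f_n(x_n)\ge-c\,\eps_n^2$, hence $\lambda u(x_0)\ge-c$. This gives the required inequality if $\xi\ne0$, and also if $\xi=0$ and $\sigma(0,X)\ge0$.

In the remaining case, take $c$ with $\sigma(0,X)<c<0$. Then $u(x)-\frac c2|x-x_0|^2$ has a strict maximum at $x_0$ on a small closed ball $O$ centered at $x_0$, and so does $u$. For $y\in O\setminus\{x_0\}$, let $x_y$ maximize $u(x)-\frac c2|x-y|^2$ on $O$. Then $x_y\to x_0$ as $y\to x_0$. Moreover $x_y\ne y$, because $u(y)<u(x_0)<u(x_0)-\frac c2|x_0-y|^2$. So the test function $\frac c2|x-y|^2$ has nonzero gradient at $x_y$, and the case already treated gives $\lambda u(x_y)\ge-c$. Now let $y\to x_0$, and then $c\downarrow\sigma(0,X)$.

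3. Compactness follows in the same way, and again we only check the subsolution property. Suppose first that $\inflap\phi(x_0)>0$. Then $\xi\ne0$, and we can take $c<0$ in Lemma~\ref{lem:touch}, so that $\inflap f_n(x_n)>0$. The discrete equation forces $f_n(x_n)>0$ and $S^-f_n(x_n)=\Lambda^{(n)}f_n(x_n)$. By \eqref{eq:touch}, $0<|\xi|\le\Lambda u(x_0)$. This proves the required inequality if $u(x_0)>0$. It also shows that $\inflap\phi(x_0)\le0$ whenever $u(x_0)\le0$.

Finally, let $u(x_0)<0$ and take any admissible $c$. For large $n$ we have $f_n(x_n)<0$, so $S^-f_n(x_n)\le S^+f_n(x_n)$ and $S^+f_n(x_n)\ge-\Lambda^{(n)}f_n(x_n)$. By \eqref{eq:touch}, $-|\xi|-\Lambda u(x_0)\le0$, as required.
\end{proof}

\subsection{Random geometric graphs}

Fix a closed cube $Y\supset\overline\Omega$. Given a finite set $V\subset Y$ and $\eps>0$, the \emph{geometric graph} joins distinct nodes at distance at most $\eps$ and has boundary $B=\{x\in V:d_\Omega(x)\le\eps\}$. Nodes outside $\Omega$ have no internal neighbors, so they play no role in the eigenvalue problems.

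Let $\delta=\max_{y\in Y}\dist(y,V)$, and assume $\delta\le\eps/4$. Divide the segment between two nodes into equal pieces of length at most $\eps-2\delta$, as few as possible, and move each division point to a nearest node. This gives
\begin{equation}\label{eq:geo}
|x-y|\le\eps d_\Gc(x,y)\le\Big(1+\frac{4\delta}{\eps}\Big)|x-y|+\eps\le2|x-y|+\eps .
\end{equation}
Every point of $\partial\Omega$ is within $\delta$ of a node of $B$, so $|\dist(x,B)-d_\Omega(x)|\le\eps$ on $V$. Hence the graph is an $(\eps,\eta)$-approximation of $\Omega$ with
\begin{equation}\label{eq:eta}
\eta=\eps+\max_{x,y\in V}\big(\eps d_\Gc(x,y)-|x-y|\big)\le C(Y)\Big(\eps+\frac\delta\eps\Big).
\end{equation}
In particular, fine grids with $\delta_n\le\eps_n^2$ approximate every domain.

\begin{corollary}\label{cor:random}
Let $V_n$ consist of $n$ independent samples from a probability density on $Y$ that is bounded below by a positive constant. There is a constant $C_0$ with the following property. If $\eps_n\to0$ and $\eps_n\ge C_0(\log n/n)^{1/d}$, then almost surely the geometric graphs $\Gc_n$ approximate $\Omega$, so that Theorem~\ref{thm:conv} applies. One may take $\eta_n$ such that both
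\[
\eta_n\to0\qquad\text{and}\qquad\eta_n=O\Big(\eps_n+\frac{(\log n/n)^{1/d}}{\eps_n}\Big).
\]
\end{corollary}

\begin{proof}
Partition $Y$ into equal cubes whose side is a large multiple of $(\log n/n)^{1/d}$. By a union bound and the Borel--Cantelli lemma, almost surely all of them contain a sample for large $n$. So $\delta_n\le\frac14C_0(\log n/n)^{1/d}$ for a suitable $C_0$, and \eqref{eq:geo} and \eqref{eq:eta} hold. It remains to show that $\eta_n\to0$.

Fix distinct $a,b\in Y$ and $\kappa\in(0,1/4)$. Divide $[a,b]$ into $J=\lceil|a-b|/((1-2\kappa)\eps_n)\rceil$ equal pieces. For large $n$, the balls of radius $\kappa\eps_n$ around the $J+1$ division points are disjoint, and each has probability at least $c(\kappa\eps_n)^d$. The probability that at least $\kappa J$ of them contain no sample is at most
\[
2^{J+1}\exp\big(-c\,\kappa^{d+1}Jn\eps_n^d\big).
\]
This is summable in $n$, since $J\to\infty$ and $n\eps_n^d\ge C_0^d\log n$.

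Consider nodes nearest to two consecutive division points. They are at graph distance at most $1$ if both balls contain a sample, and at most $4$ in any case, by \eqref{eq:geo}. So, almost surely, nodes $a_n,b_n$ nearest to $a,b$ satisfy
\[
\limsup_{n\to\infty}\eps_nd_{\Gc_n}(a_n,b_n)\le\frac{1+8\kappa}{1-2\kappa}\,|a-b| .
\]
Apply this to all $a,b$ in a countable dense subset of $Y$ and to a sequence $\kappa\to0$. By the last bound in \eqref{eq:geo} and the compactness of $Y$, the maximum in \eqref{eq:eta} tends to zero.
\end{proof}

\subsection{The spectrum of a domain}

We are ready for the main result on \eqref{eq:cont}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be any bounded domain, and put $\lambda_k(\Omega)=(\pi\Lambda_k(\Omega)/2)^2$.
\begin{enumerate}
\item For every $k\ge1$, problem \eqref{eq:cont} with $\lambda=\lambda_k(\Omega)$ has a nonzero Lipschitz solution. Moreover $c\,k^{2/d}\le\lambda_k(\Omega)\le C\,k^{2/d}$, with $c,C>0$ depending on $\Omega$.
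\item If $(u,\lambda)$ is any eigenpair, then $\lambda>0$ and every nodal domain of $u$ has inradius $\pi/(2\sqrt\lambda)$. Consequently
\[
\lambda\ge\Big(\frac{\pi}{2R_{\Nc(u)}}\Big)^2\ge\lambda_{\Nc(u)}(\Omega).
\]
\item We have $\lambda_k(\Omega)=(\pi/2R_k)^2$ for $k=1,2$. Every eigenvalue $\lambda\ne\lambda_1(\Omega)$ satisfies $\lambda\ge\lambda_2(\Omega)$, and its eigenfunctions change sign.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Choose graphs $\Gc_n$ that approximate $\Omega$. By Theorem~\ref{thm:minmax}, $\lambda_k(\Gc_n)$ is an eigenvalue on $\Gc_n$. The first two parts of Theorem~\ref{thm:conv} give the solution, and \eqref{eq:growth} gives the growth.

2. We apply on each nodal domain the barriers used in \cite{Bl} for the principal eigenvalue. Let $D$ be a nodal domain with inradius $R$, say with $u>0$ on $D$.

Let $0<\kappa<\pi/(2R)$, and choose $\delta>0$ with $\kappa(R+\delta)<\pi/2$. The ratio $u/\sin(\kappa(\delta+\dist(\cdot,\partial D)))$ attains a positive maximum $s$ at some $x_0\in D$. If $z\in\partial D$ is nearest to $x_0$, then $s\sin(\kappa(\delta+|x-z|))$ touches $u$ from above at $x_0$ and has nonzero gradient there. The subsolution property gives $\kappa^2\le\lambda$.

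Let $\kappa>\pi/(2R)$. Then $D$ contains a closed ball of radius $\pi/(2\kappa)$, with some center $z$. A positive multiple of the smooth function $\cos(\kappa|x-z|)$ touches $u$ from below at an interior point of this ball. The subsolution property of $-u$ gives $\kappa^2\ge\lambda$, also when the contact point is $z$.

Hence $\lambda=(\pi/2R)^2$. Balls inscribed in different nodal domains are disjoint, so $\Nc(u)$ is finite and $R_{\Nc(u)}\ge\pi/(2\sqrt\lambda)$. The last inequality follows from \eqref{eq:packing}.

3. The formulas follow from \eqref{eq:packing}. A nonnegative eigenfunction is $\infty$-superharmonic, hence positive in $\Omega$ by the strong minimum principle \cite{Li}. Its only nodal domain is then $\Omega$, so its eigenvalue is $\lambda_1(\Omega)$. For any other eigenvalue, the eigenfunctions therefore change sign and have at least two nodal domains.
\end{proof}

\section{The cubic $\infty$-eigenvalue problem}\label{sec:cubic}

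In this section we turn to \eqref{eq:cubic}, whose formal first integral is $|\nabla u|^4+\lambda u^4$. We again work on graphs, but we replace the heat flow with a sequence of polynomial functionals. For $\tau>0$ and $f\in S_\infty$, let
\[
J_\tau(a,b)=(a-b)^4+\tau(a^4+b^4),\qquad
\Qc_4(f)=\max_{x\sim y}\frac{(f(x)-f(y))^4}{2-f(x)^4-f(y)^4}\in[0,\infty],
\]
again with $0/0=0$. Since $2-a^4-b^4\ge|a-b|$ when $a,b\in[-1,1]$ have the same sign, $\Qc_4$ is continuous. Moreover, $\Qc_4(f)\le\tau$ if and only if $J_\tau(f(x),f(y))\le2\tau$ for all pairs. Let $\tau_k$ be the $k$-th min-max value of $\Qc_4$.

\begin{proposition}\label{prop:cubic}
If $0<\tau_k<\infty$, there is $f\in S_\infty$ with $\nm{\nabla f}^4\le2\tau_k$ such that
\begin{equation}\label{eq:disccubic}
(S^-f-S^+f)\big((S^-f)^2+(S^+f)^2\big)=\tau_k\,(\overline f+\underline f)\big(\overline f^{\,2}+\underline f^{\,2}\big)\quad\text{on }\VI .
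\end{equation}
\end{proposition}

\begin{proof}
Write $J=J_\tau$ and denote partial derivatives by the subscripts $a,b$. For an integer $m\ge1$, set
\[
L_m=-J^mJ_aJ_b,\qquad\Ec_{m,\tau}(f)=\sum_{x\in V}\sum_{y\in N[x]}L_m(f(x),f(y)).
\]
This is an even homogeneous polynomial on $\Hc_0$. Let $c_m(\tau)$ be the infimum of $\max_A\Ec_{m,\tau}$ over the compact symmetric subsets $A$ of the Euclidean unit sphere of $\Hc_0$ with $\gamma(A)\ge k$. It is continuous in $\tau$. By the Lusternik--Schnirelman theorem \cite{Ra}, it is a critical value of $\Ec_{m,\tau}$ on that sphere. By homogeneity, we may determine its sign by working on $S_\infty$.

\emph{Step 1: if $\tau>\tau_k$, then $c_m(\tau)<0$ for large $m$.} The set $A=\{\Qc_4\le\tau_k\}$ belongs to $\Fc_k$. For $f\in A$, the values on any pair lie in the compact set $\{(a,b)\in[-1,1]^2:J_{\tau_k}\le2\tau_k\}$. On this set
\[
J\le2\tau-(\tau-\tau_k)(2-a^4-b^4).
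\]
So $J\le2\tau$, with equality only at $\pm(1,1)$, where $J_aJ_b=16\tau^2$. Hence there is $\eta>0$ such that $L_m\le0$ on the part of this set where $J>2\tau-\eta$. Using a pair $(x,x)$ with $|f(x)|=1$, we get $\Ec_{m,\tau}\le-16\tau^2(2\tau)^m+C(2\tau-\eta)^m$ on $A$. This is negative for large $m$.

\emph{Step 2: if $0<\tau<\tau_k$, then $c_m(\tau)\ge0$ for large $m$.} Every member of $\Fc_k$ meets the compact set $A'=\{\Qc_4\ge\tau_k\}$. By compactness, there is $\eta>0$ such that every $f\in A'$ has a pair with $J\ge2\tau+\eta$. By \eqref{eq:steep}, $L_m>0$ on $[-1,1]^2\cap\{J>2\tau\}$, and $J_aJ_b\le-c<0$ on $[-1,1]^2\cap\{J\ge2\tau+\eta\}$. Thus $\Ec_{m,\tau}\ge c(2\tau+\eta)^m-C(2\tau)^m>0$ on $A'$ for large $m$.

\emph{Step 3: passage to the limit.} By the two steps and continuity, there are $\tau^{(m)}\to\tau_k$ with $c_m(\tau^{(m)})=0$ for large $m$. Let $f_m$ be a constrained critical point at level $0$. By Euler's identity its Lagrange multiplier vanishes. Since $L_m$ is symmetric, this means
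\begin{equation}\label{eq:EL}
\sum_{y\in N[x]}\partial_aL_m(f_m(x),f_m(y))=0\qquad(x\in\VI).
\end{equation}
Along a subsequence, $f_m\to f\ne0$. Away from the origin $J_{aa}>0$, and
\[
\partial_aL_m=-J^{m-1}P_m\,(J_b+e_m),\qquad P_m=mJ_a^2+JJ_{aa},\qquad e_m=\frac{JJ_aJ_{ab}}{P_m}.
\]
On compact subsets of $\R^2\setminus\{0\}$, and for $\tau$ near $\tau_k$, we have $P_m\ge mJ_a^2+c$ with $c>0$. Hence $e_m=O(m^{-1/2})$ there. Also, $|\partial_aL_m|\le CmJ^{m-1}$ on bounded sets.

From now on $J=J_{\tau_k}$. Fix $x\in\VI$, and put $a=f(x)$ and $h(x)=\max_{y\in N[x]}J(a,f(y))$. If $h(x)=0$, then $f=0$ on $N[x]$ and \eqref{eq:disccubic} holds at $x$. Suppose that $h(x)>0$. If $J_b(a,f(y))$ had the same strict sign at all maximizing $y$, the corresponding terms in \eqref{eq:EL} would have a common sign and size at least $(h(x)-o(1))^m$. The other terms are exponentially smaller, so \eqref{eq:EL} would fail. Hence there are maximizers $y,y'$ with $J_b(a,f(y))\ge0\ge J_b(a,f(y'))$. Strict convexity of $J(a,\cdot)$ then gives $f(y)=\overline f(x)$ and $f(y')=\underline f(x)$.

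Thus \eqref{eq:balance} holds with $J$ in place of $H$. If $\overline f(x)>\underline f(x)$, dividing the identity $J(a,\overline f(x))-J(a,\underline f(x))=0$ by $\overline f(x)-\underline f(x)$ gives \eqref{eq:disccubic}. The equality $\overline f(x)=\underline f(x)$ would give $J_b(a,a)=0$, hence $a=0$ and $h(x)=0$, which we have excluded.

Equation \eqref{eq:disccubic} is homogeneous, so we may normalize $\nm{f}=1$. The proof of \eqref{eq:uphill} applies to $J$ without change. It gives $J\le2\tau_k$ on all pairs, and so $\nm{\nabla f}^4\le2\tau_k$.
\end{proof}

The next lemma replaces Lemma~\ref{lem:arcsin}. Let $c_4=\int_0^1(1-s^4)^{-1/4}\,ds=\pi/(2\sqrt2)$.

\begin{lemma}\label{lem:tau}
Along any sequence of graphs with $0<\Lambda_k\to0$, we have $(2\tau_k)^{1/4}/\Lambda_k\to c_4$.
\end{lemma}

\begin{proof}
Put $\ell=(2\tau)^{1/4}$. For distinct $a,b\in[-1,1]$, put $\nu=(1-(a^4+b^4)/2)^{1/4}$. Then $J_\tau(a,b)\le2\tau$ means $|a-b|\le\ell\nu$. Fix $\kappa\in(0,1/2)$, and define odd increasing functions $\Psi_\pm$ on $[-1,1]$ by
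\[
\Psi_-'(s)=(1+\kappa-s^4)^{-1/4},\qquad
\Psi_+'(s)=(1-s^4)^{-1/4}\cdot\begin{cases}1+\kappa&\text{if }|s|\le1-\kappa,\\2&\text{otherwise.}\end{cases}
\]
Suppose that $|a-b|\le\ell$ and that $s$ lies strictly between $a$ and $b$. We claim that $\nu\Psi_-'(s)\le1\le\nu\Psi_+'(s)$ once $\ell$ is smaller than some $\ell_0(\kappa)$. The estimate $|\nu^4-(1-s^4)|\le4\ell$ gives the first inequality. It also gives the second when $|s|\le1-\kappa$. When $|s|>1-\kappa$, the numbers $a,b$ have the same sign, so $1-s^4\le2\nu^4$, and the claim follows.

Since $\Psi_+'\ge1$ and $\nu\le1$, integration gives, for $\ell<\ell_0(\kappa)$,
\[
|\Psi_+(a)-\Psi_+(b)|\le\ell\quad\Longrightarrow\quad J_\tau(a,b)\le2\tau\quad\Longrightarrow\quad|\Psi_-(a)-\Psi_-(b)|\le\ell .
\]
As in Lemma~\ref{lem:arcsin}, we obtain odd continuous maps
\[
Z_\Gc\big(\ell/\Psi_+(1)\big)\longrightarrow\{\Qc_4\le\tau\}\longrightarrow Z_\Gc\big(\ell/\Psi_-(1)\big).
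\]
Therefore $\Psi_-(1)\Lambda_k\le(2\tau_k)^{1/4}\le\Psi_+(1)\Lambda_k$ when $\Lambda_k$ is small. Finally, $\Psi_\pm(1)\to c_4$ as $\kappa\to0$.
\end{proof}

\begin{theorem}\label{thm:cubic}
For every bounded domain $\Omega$ and every $k\ge1$, problem \eqref{eq:cubic} has a nonzero Lipschitz solution with
\[
\lambda=\frac{\pi^4}{64}\,\Lambda_k(\Omega)^4 .
\]
\end{theorem}

\begin{proof}
Let $\Gc_n$ approximate $\Omega$. By Lemma~\ref{lem:tau} and Proposition~\ref{prop:stable}, $2\tau_k(\Gc_n)/\eps_n^4\to(c_4\Lambda_k(\Omega))^4=\lambda$. The functions $f_n$ of Proposition~\ref{prop:cubic} satisfy $\nm{\nabla f_n}\le C\eps_n$. As in Theorem~\ref{thm:conv}, a subsequence converges to a Lipschitz function $u$ that vanishes outside $\Omega$ and has $\nm{u}=1$.

Let $\phi,x_0,\xi,X,c$ be as in Lemma~\ref{lem:touch}. The polynomial $(s-t)(s^2+t^2)$ is nondecreasing in $s$ and nonincreasing in $t$ on all of $\R^2$. By \eqref{eq:touch}, the left side of \eqref{eq:disccubic} at $x_n$ is therefore at least
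\[
-c\,\eps_n^4\big(2a_n^2+\tfrac12c^2\eps_n^2\big).
\]
The right side equals $\eps_n^4\,(2\lambda u(x_0)^3+o(1))$. Hence $\lambda u(x_0)^3\ge-c|\xi|^2$. If $\xi=0$, this is the subsolution inequality. If $\xi\ne0$, we obtain it by letting $c\downarrow\sigma(\xi,X)$. The same argument applies to $-u$.
\end{proof}

\section{Conclusions and future directions}

We have shown that the variational $\infty$-eigenvalues produce eigenvalues of the game-theoretic $\infty$-Laplacian on every unweighted graph (Theorem~\ref{thm:minmax}) and in every bounded domain (Theorem~\ref{thm:main}), as well as eigenvalues of the cubic problem (Theorem~\ref{thm:cubic}). On graphs, the spectrum is exactly the set of decay rates of the $\infty$-heat flow (Theorem~\ref{thm:flow}). The min-max eigenvalues of \eqref{eq:cont} and \eqref{eq:limit} can be recovered from random samples (Corollary~\ref{cor:random}).

Several questions are not settled here. We do not claim that the numbers $\lambda_k(\Omega)$ exhaust the spectrum of \eqref{eq:cont}, and we do not know how the remaining eigenvalues of \eqref{eq:cont}, \eqref{eq:cubic} and \eqref{eq:limit} compare. The proof of Lemma~\ref{lem:rigid} uses the finiteness of the graph, so a continuous version of Theorem~\ref{thm:flow} would need a further idea. Identity \eqref{eq:balance} relies on equal edge lengths, and we have no replacement for it on weighted graphs. Finally, for $2<p<\infty$, Example~\ref{ex:necklace} rules out a relation with packing radii on general graphs. It leaves open whether the normalized $p$-Laplacian has infinitely many eigenvalues in every Euclidean domain.

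\begin{thebibliography}{99}

\bibitem{ANP} G.~Amir, F.~Nazarov, and Y.~Peres, \emph{Convergence rate of $\ell^p$-energy minimization on graphs: sharp polynomial bounds and a phase transition at $p=3$}, arXiv:2508.19411.

\bibitem{AX} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math., 349 (2019).

\bibitem{BJW} E.~N. Barron, R.~R. Jensen, and C.~Y. Wang, \emph{The Euler equation and absolute minimizers of $L^\infty$ functionals}, Arch. Ration. Mech. Anal., 157 (2001).

\bibitem{BM} T.~Bhattacharya and L.~Marazzi, \emph{An eigenvalue problem for the infinity-Laplacian}, Electron. J. Differential Equations, 2013, No.~47.

\bibitem{Bl} P.~Blanc, \emph{A lower bound for the principal eigenvalue of fully nonlinear elliptic operators}, arXiv:1709.02455.

\bibitem{BBT} F.~Bozorgnia, L.~Bungert, and D.~Tenbrinck, \emph{The infinity Laplacian eigenvalue problem: reformulation and a numerical scheme}, arXiv:2004.08127.

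\bibitem{BB} L.~Bungert and M.~Burger, \emph{Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type}, J. Evol. Equ., 20 (2020).

\bibitem{BCR} L.~Bungert, J.~Calder, and T.~Roith, \emph{Uniform convergence rates for Lipschitz learning on graphs}, IMA J. Numer. Anal., 43 (2023).

\bibitem{CD} T.~Champion and L.~De Pascale, \emph{Asymptotic behaviour of nonlinear eigenvalue problems involving $p$-Laplacian-type operators}, Proc. Roy. Soc. Edinburgh Sect. A, 137 (2007).

\bibitem{DBPT} P.~Deidda, M.~Burger, M.~Putti, and F.~Tudisco, \emph{The graph $\infty$-Laplacian eigenvalue problem}, arXiv:2410.19666.

\bibitem{DTZ} P.~Deidda, F.~Tudisco, and D.~Zhang, \emph{Nonlinear spectral graph theory}, arXiv:2504.03566.

\bibitem{GS} N.~Garc\'ia Trillos and D.~Slep\v{c}ev, \emph{A variational approach to the consistency of spectral clustering}, Appl. Comput. Harmon. Anal., 45 (2018).

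\bibitem{II} N.~Ikoma and H.~Ishii, \emph{Eigenvalue problem for fully nonlinear second-order elliptic PDE on balls}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 29 (2012).

\bibitem{Ju} P.~Juutinen, \emph{Principal eigenvalue of a very badly degenerate operator and applications}, J. Differential Equations, 236 (2007).

\bibitem{JL} P.~Juutinen and P.~Lindqvist, \emph{On the higher eigenvalues for the $\infty$-eigenvalue problem}, Calc. Var. Partial Differential Equations, 23 (2005).

\bibitem{JLM} P.~Juutinen, P.~Lindqvist, and J.~J. Manfredi, \emph{The $\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal., 148 (1999).

\bibitem{KH} B.~Kawohl and J.~Hor\'ak, \emph{On the geometry of the $p$-Laplacian operator}, arXiv:1604.07675.

\bibitem{KKK} B.~Kawohl, S.~Kr\"omer, and J.~Kurtz, \emph{Radial eigenfunctions for the game-theoretic $p$-Laplacian on a ball}, Differential Integral Equations, 27 (2014).

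\bibitem{Li} P.~Lindqvist, \emph{Notes on the Infinity Laplace Equation}, Springer, 2016.

\bibitem{MOS} J.~J. Manfredi, A.~M. Oberman, and A.~P. Sviridov, \emph{Nonlinear elliptic partial differential equations and $p$-harmonic functions on graphs}, Differential Integral Equations, 28 (2015).

\bibitem{Mo} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math., 38 (1985).

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield, and D.~B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc., 22 (2009).

\bibitem{Ra} P.~H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, AMS, 1986.

\bibitem{RB} T.~Roith and L.~Bungert, \emph{Continuum limit of Lipschitz learning on graphs}, Found. Comput. Math., 23 (2023).

\bibitem{Zh} D.~Zhang, \emph{Graphon as a bridge between graphs and manifolds}, arXiv:2607.20213.

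\end{thebibliography}

\end{document}
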